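\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title[Strong solutions for mean field games: a short proof]
{A short proof of existence of strong solutions for mean field games with
non-separable Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathcal{B}_{\alpha}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}

\begin{document}

\begin{abstract}
We give a short proof of Ambrose's theorem that time-dependent mean field games
with non-separable Hamiltonian have locally unique, spatially analytic strong
solutions when the initial distribution is nearly uniform. The only coupling
which is not small acts in one direction, from the distribution to the value
function, and it becomes small when the two unknowns are measured in different
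units. The proof then reduces to one estimate for the heat equation and one
contraction estimate. It removes a restriction on the analyticity parameter, and
it also covers prescribed terminal data and weak coupling.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the mean field games system
\begin{equation}\label{uEq}
u_{t}+\Delta u+\mathcal{H}(t,x,Du,m)=0,
\end{equation}
\begin{equation}\label{mEq}
m_{t}-\Delta m+\dv\big(m\mathcal{H}_{p}(t,x,Du,m)\big)=0,
\end{equation}
posed on $[0,T]\times\mathbb{T}^{n}$, where
$\mathbb{T}^{n}=\mathbb{R}^{n}/2\pi\mathbb{Z}^{n}$. The unknowns are a value
function $u$ and a probability density $m$, and $\mathcal{H}_{p}$ is the gradient
of the Hamiltonian $\mathcal{H}(t,x,p,m)$ in $p$. We impose
\begin{equation}\label{BC}
m(0,\cdot)=m_{0},\qquad u(T,\cdot)=u_{T}+G(m(T,\cdot)).
\end{equation}
In the terminology of \cite{A}, the case $u_{T}=0$ is the payoff problem and the
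case $G=0$ is the planning problem. We treat the two together.

Such systems go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e, and
Caines \cite{HMC}. Much of their theory requires $\mathcal{H}$ to be separable,
that is, a sum of a term independent of $m$ and a term independent of $p$.
Ambrose \cite{A}, extending \cite{Anote}, dispensed with separability. His main
theorem gives a locally unique strong solution, on any fixed time interval, when
$m_{0}$ is close to uniform. The proof is a contraction argument in spaces built
on the Wiener algebra, after Duchon and Robert \cite{DR} and Milgrom and Ambrose
\cite{MA}. Later results for non-separable Hamiltonians concern Sobolev data
\cite{Asob}, short times \cite{CGM}, and nonlocal problems with pseudomeasure
data \cite{ALMN}. An abstract version of the Duchon--Robert argument for initial
value problems is given in \cite{ALN}.

The obstacle to a direct contraction is that $G$, and the part of $\mathcal{H}$
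which is linear in $m$, have Lipschitz constants which do not shrink with the
data. In \cite{A} this is overcome by substituting the Duhamel formula for $m$
into that for $u$; the same substitution is made in the payoff term in
\cite{ALMN}. The map of \cite{A} therefore contains nested forward and backward
integrals. Six inequalities are needed for it to preserve a ball, and six more for
it to contract. The underlying operator bounds come from evaluating integrals
separately on the two halves of the time interval.

The present work keeps the function spaces of \cite{A} and the contraction
principle, and removes these steps. We make no substitution: the two equations are
solved as independent heat equations, and a constant weight in the norm absorbs
both large terms. The ball is centered at the origin, so that its invariance
follows from the contraction estimate. All of the operator bounds follow from the
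single inequality \eqref{square} below, which also shows that the restriction
$\alpha<T/2$ of \cite{A} is unnecessary.

These devices are known in other settings. The decoupled iteration appears, with
energy estimates, in \cite{Asob}. Exploiting the matrix of Lipschitz constants of
a system is the idea of Perov's fixed point theorem; see \cite{P}. Absorbing an
exponential Fourier weight into half of the heat kernel is a standard step in
proofs of analyticity for the Navier--Stokes equations, as in \cite{Bae},
\cite{ALNtorus}. Our contribution is the short proof which results from combining
them. It uses no result from any of these papers.

Section \ref{sec:remark} explains the choice of norm. In Section \ref{sec:small}
we prove the small data theorem, which contains Theorems 1 and 2 of \cite{A}. In
Section \ref{sec:large} we apply the same map to the weak coupling problem of
\cite[Theorem 4]{A}.

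\section{A remark on triangularity}\label{sec:remark}

Suppose that a map of two variables $(w,\mu)$ has, on a ball about the origin, the
matrix of Lipschitz constants
\[
\begin{pmatrix}0&L\\0&0\end{pmatrix}
+\theta\begin{pmatrix}1&1\\1&1\end{pmatrix},
\]
where $L$ is fixed and $\theta$ tends to zero with the radius. If $L>1$, the map
need not contract the norm $\|w\|+\|\mu\|$ on any ball. For $\Lambda\geq1$,
however, its Lipschitz constant in the norm $\|w\|+\Lambda\|\mu\|$ is at most
\[
\frac{L}{\Lambda}+(1+\Lambda)\theta .
\]
This is small if we first take $\Lambda$ large and then take the ball small. The
mean field games system has this structure under the hypotheses of \cite{A}: to
first order at the uniform state, the distribution acts on the value function, but
the value function does not act on the distribution.

\section{The small data theorem}\label{sec:small}

\subsection{Mean-zero formulation}\label{sec:form}

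Write $\langle f\rangle$ for the spatial mean of $f$, and let
$\PP f=f-\langle f\rangle$ and $\bar m=(2\pi)^{-n}$. Equation \eqref{mEq} conserves
mass, so $\langle m\rangle=\bar m$ at all times. As in \cite{A}, we use the
mean-zero unknowns $w=\PP u$ and $\mu=m-\bar m$, with data $w_{T}=\PP u_{T}$ and
$\mu_{0}=m_{0}-\bar m$. For $z=(w,\mu)$, set
\begin{gather*}
\Xi(z)=\PP\mathcal{H}(\cdot,\cdot,Dw,\bar m+\mu),\qquad
\Theta(z)=\mathcal{H}_{p}(\cdot,\cdot,Dw,\bar m+\mu),\\
J(z)=(\bar m+\mu)\Theta(z),\qquad \tilde G(a)=\PP G(\bar m+a).
\end{gather*}
Separating off the means, we find that \eqref{uEq}--\eqref{BC} is equivalent to
the system
\begin{equation}\label{system}
\begin{aligned}
-w_{t}-\Delta w&=\Xi(z), & w(T)&=w_{T}+\tilde G(\mu(T)),\\
\mu_{t}-\Delta\mu&=-\dv J(z),\qquad & \mu(0)&=\mu_{0},
\end{aligned}
\end{equation}
together with the formula
\begin{equation}\label{mean}
\langle u(t)\rangle=\big\langle u_{T}+G(m(T))\big\rangle
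+\int_{t}^{T}\big\langle\mathcal{H}(s,\cdot,Dw(s),m(s))\big\rangle\,ds .
\end{equation}
The right-hand side of \eqref{mean} is determined by $z$, so it is enough to solve
\eqref{system}.

We take $\mathcal{H}$ to be continuous, and we call a solution \emph{strong} if it
is $C^{1}$ in $t$ and $C^{2}$ in $x$ on $[0,T]\times\mathbb{T}^{n}$ and satisfies
the equations pointwise. Continuity of $\mathcal{H}$ serves only to give meaning
to \eqref{mean}. If one assumes merely that the integral there exists, as is done
implicitly in \cite{A}, the proof is unchanged; then $\langle u\rangle$ is
absolutely continuous and \eqref{uEq} holds for almost every $t$.

\subsection{Function spaces}

Fix $T>0$ and $\alpha>0$, and let $\beta(t)=(2\alpha/T)\min\{t,T-t\}$. With
$\gamma=2\alpha/\sqrt{T}$, we have
\begin{equation}\label{beta}
\beta(0)=0,\qquad \beta(T-t)=\beta(t)\geq0,\qquad
|\beta(t)-\beta(s)|\leq\gamma|t-s|^{1/2}.
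\end{equation}
Fourier coefficients are normalized by $f=\sum_{k}\hat f(k)e^{ik\cdot x}$. The
space $B^{2}$ consists of the continuous real functions $a$ on $\mathbb{T}^{n}$
for which $|a|_{B^{2}}=\sum_{k}(1+|k|^{2})|\hat a(k)|$ is finite. For $j=0,1,2$,
the space $\B^{j}$ consists of the continuous real functions $f$ on
$[0,T]\times\mathbb{T}^{n}$ for which
\[
\|f\|_{j}=\sum_{k\in\mathbb{Z}^{n}}(1+|k|^{j})[f]_{k}<\infty,
\qquad\text{where}\quad
[f]_{k}=\sup_{t\in[0,T]}e^{\beta(t)|k|}|\hat f(t,k)|.
\]
Here $|k|^{0}=1$, and the norm of a vector is the sum of the norms of its
components. These are the spaces of \cite{A}. Each $\B^{j}$ is complete, being a
closed subspace of a weighted $\ell^{1}$ sum of copies of $C([0,T];\mathbb{C})$.
Its elements are analytic in $x$ for $0<t<T$, since their Fourier series converge
in the strip $|\mathrm{Im}\,x|<\beta(t)$.

The triangle inequality gives $[fg]_{k}\leq\sum_{l}[f]_{k-l}[g]_{l}$, and for
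$j=0,1$ it gives $1+|k|^{j}\leq(1+|k-l|^{j})(1+|l|^{j})$. Summing over $k$,
\begin{equation}\label{product}
\|fg\|_{j}\leq\|f\|_{j}\|g\|_{j},\qquad j=0,1.
\end{equation}
Comparing weights, we also have, for $f$ of mean zero and any vector field $V$,
\begin{equation}\label{easy}
\begin{gathered}
\sup|f|\leq\|f\|_{0}\leq\|f\|_{1}\leq\|f\|_{2},\qquad
|f(T)|_{B^{2}}\leq\|f\|_{2},\\
\|Df\|_{1}\leq2n\|f\|_{2},\qquad \|\dv V\|_{0}\leq2\|V\|_{1}.
\end{gathered}
\end{equation}
We let $X$ be the Banach space of pairs $z=(w,\mu)\in(\B^{2})^{2}$ having mean
zero at each time, with norm $\|z\|=\|w\|_{2}+\|\mu\|_{2}$.

\subsection{The operator estimate}

\begin{lemma}\label{heat}
Let $a\in B^{2}$ and $f\in\B^{0}$ have spatial mean zero. Each of the problems
\[
v_{t}-\Delta v=f,\quad v(0)=a,\qquad\text{and}\qquad
-v_{t}-\Delta v=f,\quad v(T)=a,
\]
has exactly one solution in $\B^{2}$, denoted by $S^{+}(a,f)$ and $S^{-}(a,f)$
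respectively. These solutions are strong, have mean zero, depend linearly on
$(a,f)$, and satisfy
\[
\|S^{\pm}(a,f)\|_{2}\leq K\big(|a|_{B^{2}}+\|f\|_{0}\big),
\qquad K=2e^{\gamma^{2}/2}.
\]
\end{lemma}

\begin{proof}
The reflection $t\mapsto T-t$ preserves the norms and exchanges the two problems,
so we consider the first. Any solution in $\B^{2}$, even in the sense of
distributions, satisfies $\hat v_{t}=-|k|^{2}\hat v+\hat f$, and hence
\[
\hat v(t,k)=e^{-|k|^{2}t}\hat a(k)+\int_{0}^{t}e^{-|k|^{2}(t-s)}\hat f(s,k)\,ds .
\]
This proves uniqueness. For existence we define $\hat v$ by this formula, noting
that $\hat v(t,0)=0$. By \eqref{beta}, for $0\leq s\leq t$,
\begin{equation}\label{square}
(\beta(t)-\beta(s))|k|\leq\gamma\sqrt{t-s}\,|k|
\leq\tfrac12\gamma^{2}+\tfrac12|k|^{2}(t-s).
\end{equation}
Since $\beta(0)=0$, it follows that for $k\neq0$,
\begin{align*}
e^{\beta(t)|k|}|\hat v(t,k)|
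&\leq e^{\gamma^{2}/2}\Big(|\hat a(k)|
+[f]_{k}\int_{0}^{t}e^{-|k|^{2}(t-s)/2}\,ds\Big)\\
&\leq e^{\gamma^{2}/2}\Big(|\hat a(k)|+\frac{2[f]_{k}}{|k|^{2}}\Big).
\end{align*}
Take the supremum in $t$, multiply by $1+|k|^{2}\leq2|k|^{2}$, and sum. As
$\|f\|_{0}=2\sum_{k}[f]_{k}$, this gives the estimate. Both
$\sum_{k}|k|^{2}\sup_{t}|\hat v|$ and $\sum_{k}\sup_{t}|\hat v_{t}|$ are then
finite, so the Fourier series of $v$ may be differentiated termwise, twice in $x$
and once in $t$. Thus $v$ is a strong solution.
\end{proof}

\subsection{The main theorem}

We make the following two assumptions.

\medskip\noindent
{\bf(A1)} There are $c,r_{0}>0$ such that $\tilde G$ maps the mean-zero functions
with $|a|_{B^{2}}<r_{0}$ into $B^{2}$, with Lipschitz constant at most $c$, and
$\tilde G(0)=0$.

\medskip\noindent
{\bf(A2)} There is $b\in\B^{0}$ such that $\Theta(z)$ and
$\Upsilon(z):=\Xi(z)-\PP(b\mu)$ belong to $(\B^{1})^{n}$ and $\B^{0}$,
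respectively, for $z$ near $0$ in $X$, and vanish at $z=0$. Moreover, for all
small $r$,
\[
\|\Theta(z)-\Theta(z')\|_{1}+\|\Upsilon(z)-\Upsilon(z')\|_{0}
\leq\eta(r)\|z-z'\|\quad\text{if }\|z\|,\|z'\|\leq r,
\]
where $\eta(r)\to0$ as $r\to0$.

\medskip
The hypotheses of \cite[Theorem 1]{A} imply these. Indeed, our $\Upsilon$ is the
$\PP\Upsilon$ of that paper, and the two differences in {\bf(A2)} are bounded
there by $\Phi_{i}\cdot(\|Dw-Dw'\|_{1}+\|\mu-\mu'\|_{2})$, $i=1,2$, where
$\Phi_{i}\to0$ as $(z,z')\to0$. By \eqref{easy} we may take $\eta(r)$ to be $2n$
times the supremum of $|\Phi_{1}|+|\Phi_{2}|$ over $\|z\|,\|z'\|\leq r$.

\begin{theorem}\label{main}
Let $T>0$ and $\alpha>0$, and assume {\bf(A1)} and {\bf(A2)}. There are
$\delta,\rho>0$ with the following property. If $u_{T}\in B^{2}$ and the
probability density $m_{0}\in B^{2}$ satisfy
$|w_{T}|_{B^{2}}+|\mu_{0}|_{B^{2}}<\delta$, then \eqref{uEq}--\eqref{BC} has
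exactly one solution $(u,m)\in(\B^{2})^{2}$ with
\[
\|\PP u\|_{2}+\|m-\bar m\|_{2}<\rho .
\]
This solution is strong, $u(t,\cdot)$ and $m(t,\cdot)$ are analytic for $0<t<T$,
and $m(t,\cdot)$ is a positive probability density for $0\leq t\leq T$.
\end{theorem}

\begin{proof}
Let $L=K(c+\|b\|_{0})$ and $\Lambda=1+4L$, and give $X$ the equivalent norm
\[
\tn{z}=\|w\|_{2}+\Lambda\|\mu\|_{2},\qquad \|z\|\leq\tn{z}\leq\Lambda\|z\| .
\]
Choose $0<r<\min\{r_{0},\bar m\}$ so small that {\bf(A2)} applies and
$\eta=\eta(r)$ satisfies $K(1+6\bar m\Lambda)\eta\leq\frac14$. On the ball
$U=\{z\in X:\tn{z}\leq r\}$, define $\mathcal{T}=(\mathcal{T}_{1},\mathcal{T}_{2})$
by
\[
\mathcal{T}_{1}z=S^{-}\big(w_{T}+\tilde G(\mu(T)),\,\Xi(z)\big),\qquad
\mathcal{T}_{2}z=S^{+}\big(\mu_{0},\,-\dv J(z)\big).
\]
By the assumptions, \eqref{product}, \eqref{easy}, and Lemma \ref{heat},
$\mathcal{T}$ maps $U$ into $X$, and its fixed points are exactly the solutions of
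\eqref{system} in $U$.

Let $z,z'\in U$. We have $\|\mu\|_{1}\leq\bar m$ and
$\|\Theta(z')\|_{1}\leq\eta\bar m$, so \eqref{product} shows that
\[
J(z)-J(z')=(\bar m+\mu)\big(\Theta(z)-\Theta(z')\big)+(\mu-\mu')\Theta(z')
\]
has $\|\cdot\|_{1}$ norm at most $3\bar m\eta\|z-z'\|$. Using Lemma \ref{heat},
with {\bf(A1)} and $\Xi(z)=\PP(b\mu)+\Upsilon(z)$ in the first line, we obtain
\begin{align*}
\|\mathcal{T}_{1}z-\mathcal{T}_{1}z'\|_{2}
&\leq L\|\mu-\mu'\|_{2}+K\eta\|z-z'\|,\\
\|\mathcal{T}_{2}z-\mathcal{T}_{2}z'\|_{2}
&\leq 6K\bar m\eta\|z-z'\| .
\end{align*}
Adding $\Lambda$ times the second line to the first gives
\begin{equation}\label{contraction}
\tn{\mathcal{T}z-\mathcal{T}z'}
\leq\tfrac14\Lambda\|\mu-\mu'\|_{2}+\tfrac14\|z-z'\|
\leq\tfrac12\tn{z-z'} .
\end{equation}

Now set $\rho=r/\Lambda$ and $\delta=\rho/(2\Lambda K)$. Since
$\mathcal{T}0=(S^{-}(w_{T},0),S^{+}(\mu_{0},0))$, we have
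$\tn{\mathcal{T}0}<\Lambda K\delta=\rho/2$. Taking $z'=0$ in \eqref{contraction},
\[
\tn{\mathcal{T}z}<\tfrac12\tn{z}+\tfrac12\rho\leq r\qquad(z\in U).
\]
Thus $\mathcal{T}$ is a contraction of $U$ into itself and has a unique fixed point
$z$. The last display gives $\|z\|\leq\tn{z}<\rho$. Conversely, every solution of
\eqref{system} in $X$ with norm less than $\rho$ lies in $U$, and so equals $z$.

By Lemma \ref{heat}, $z$ is a strong solution. Formula \eqref{mean} determines
$\langle u\rangle$, which affects only the zero Fourier mode, so
$(u,m)\in(\B^{2})^{2}$. This gives analyticity. Finally, $m=\bar m+\mu$ has mass
one, and it is positive because $\sup|\mu|\leq r<\bar m$.
\end{proof}

Taking $u_{T}=0$ gives Theorem 1 of \cite{A}. Taking $G=0$, for which {\bf(A1)} is
automatic, gives Theorem 2 of \cite{A}.

\subsection{Examples}

The payoff $G(m)=\kappa m$ satisfies {\bf(A1)} for every real $\kappa$. For a
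Hamiltonian, take $\mathcal{H}=a(t,x)m^{\ell}|p|^{4}+m^{\sigma}$, with
$a\in\B^{1}$ and positive integers $\ell,\sigma$, and let
$b=\sigma\bar m^{\sigma-1}$. Up to the projection $\PP$, both $\Theta$ and
$\Upsilon$ are polynomials in $(Dw,\mu)$ without constant or linear terms. Hence
\eqref{product} and \eqref{easy} give {\bf(A2)}, with $\eta(r)=O(r)$.

The proof used only \eqref{beta} and the positivity of $\beta$ on $(0,T)$. It
therefore applies equally to $\beta(t)=\gamma\sqrt{\min\{t,T-t\}}$, provided that
{\bf(A2)} holds with this weight. It does so in the example when $a$ is constant.

\section{Large data and weak coupling}\label{sec:large}

We now take $G=0$ and replace $\mathcal{H}$ by $\varepsilon\mathcal{H}$ in
\eqref{uEq} and \eqref{mEq}. We keep the definitions of $\Xi$, $\Theta$, and $J$
in terms of $\mathcal{H}$, and we assume the following.

\medskip\noindent
{\bf(A3)} The maps $\Xi:X\to\B^{0}$ and $\Theta:X\to(\B^{1})^{n}$ are locally
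Lipschitz.

\medskip
This follows from the continuous differentiability assumed in
\cite[Theorem 4]{A}. Uniqueness in that theorem comes from the implicit function
theorem, and so is local; the same is true of uniqueness here.

\begin{theorem}\label{weak}
Let $T>0$ and $\alpha>0$, and assume {\bf(A3)}. Let $u_{T}\in B^{2}$, let
$m_{0}\in B^{2}$ be a probability density, and put
$z_{*}=(S^{-}(w_{T},0),S^{+}(\mu_{0},0))$. There are $\varepsilon_{0},\rho>0$ such
that, for $|\varepsilon|<\varepsilon_{0}$, the problem \eqref{uEq}--\eqref{BC}
with Hamiltonian $\varepsilon\mathcal{H}$ and $G=0$ has exactly one solution
$(u,m)\in(\B^{2})^{2}$ with $\|(\PP u,m-\bar m)-z_{*}\|<\rho$. This solution is
strong and is analytic in $x$ for $0<t<T$, and $m(t,\cdot)$ is a probability
density for $0\leq t\leq T$.
\end{theorem}

\begin{proof}
The map $\mathcal{T}$ now takes the form
\[
\mathcal{T}z=z_{*}+\varepsilon\mathcal{N}(z),\qquad
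\mathcal{N}(z)=\big(S^{-}(0,\Xi(z)),\,S^{+}(0,-\dv J(z))\big).
\]
By {\bf(A3)}, \eqref{product}, \eqref{easy}, and Lemma \ref{heat}, $\mathcal{N}$
is Lipschitz, and hence bounded, on some ball $\|z-z_{*}\|\leq\rho$. For small
$|\varepsilon|$, then, $\mathcal{T}$ is a contraction of this ball into its
interior. Its fixed point yields $(u,m)$ as in the proof of Theorem \ref{main}.

It remains to show that $m\geq0$, for which we use the usual maximum principle
argument. The field $V=\varepsilon\Theta(z)\in(\B^{1})^{n}$ is $C^{1}$ in $x$ and
has bounded divergence. For $\lambda>\sup|\dv V|$, the function
$q=e^{-\lambda t}m$ satisfies
\[
q_{t}-\Delta q+V\cdot Dq+(\lambda+\dv V)q=0,\qquad q(0,\cdot)\geq0 .
\]
A negative minimum of $q$ on $[0,T]\times\mathbb{T}^{n}$ would occur at a positive
time. There $q_{t}\leq0$, $\Delta q\geq0$, and $Dq=0$, so the left-hand side of
the equation would be negative, a contradiction.
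\end{proof}

\end{document}
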